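\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cT}{{\mathcal T}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Smooth symmetries of exotic $\CP^2$]
{Smooth symmetries of a symplectic exotic $\CP^2$: no prime order beyond seven}
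\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a symplectic $4$-manifold which is homeomorphic but not diffeomorphic to $\CP^2$. W. Chen has shown that a symplectomorphism of $M$ of prime order has order $3$, $5$, $7$, $11$, $13$ or $19$. We remove the last three primes, and we also remove the hypothesis that the symplectic form be preserved: $M$ has no diffeomorphism of prime order greater than $7$, and every finite group of diffeomorphisms of $M$ has order at most $210$. For smooth pseudofree actions on a rational homology $\CP^2$ with positive canonical class, the prime order is at most $11$, and order $11$ forces a nonabelian $SO(3)$-representation of the fundamental group. The main tool is a mod $p$ form of the $SO(3)$-monopole cobordism whose proof needs no gluing theory for ideal monopoles.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

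A {\bf symplectic exotic $\CP^2$} is a symplectic $4$-manifold $(M,\omega)$ which is homeomorphic but not diffeomorphic to $\CP^2$. It is not known whether one exists. By Taubes \cite{T}, it would have positive canonical class, that is, $c_1(K)\cdot[\omega]>0$. The K\"ahler $\Q$-homology $\CP^2$'s with this property are the fake projective planes, and their automorphisms of prime order have order $3$ or $7$ \cite{PY,K}. One expects a symplectic exotic $\CP^2$ to be at least as short of symmetry.

For symmetries preserving $\omega$, Chen \cite[Theorem 1.8]{C1} proved that the prime orders are bounded and asked for the best bound. In \cite{C3} he showed that they lie in $\{3,5,7,11,13,19\}$, and he reduced the existence of such a symmetry to a filling problem for twelve contact plumbed manifolds. Both papers work with invariant pseudoholomorphic curves, so the invariance of $\omega$ is essential to them. The main question of \cite{C1}, however, asks for a Hurwitz-type bound on {\it smooth} actions, and for general $4$-manifolds without circle actions no such bound exists \cite{C2}. Our first theorem shortens Chen's list and extends it to all smooth actions.

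\begin{theorem}\label{main}
Let $M$ be a symplectic exotic $\CP^2$. Let a finite group $G$ act smoothly and effectively on $M$, with no compatibility with the symplectic form assumed. Let $G_0\subset G$ be the subgroup, of index at most $2$, which acts trivially on $H_2(M)$.
\begin{itemize}
\item[(1)] Every nontrivial element of $G_0$ of prime power order has order $3$, $5$ or $7$. In particular, $M$ has no diffeomorphism of prime order $p\geq 11$.
\item[(2)] The order of $G_0$ divides $63$ or $105$. In particular, $|G|\leq 210$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) Equivalently, a symplectic $4$-manifold homeomorphic to $\CP^2$ is diffeomorphic to $\CP^2$ as soon as it has one diffeomorphism of prime order at least $11$. Our results also show that six of the twelve plumbings of \cite[Theorem 1.1]{C3} cannot produce an exotic $\CP^2$; see Corollary \ref{plumb}.

(2) The statement one would most like is that $G$ is trivial, at least when it preserves $\omega$. We do not prove this. The orders $3$, $5$ and $7$ remain open, and so do involutions acting by $-1$ on $H_2(M)$.
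\end{remark}

Most of the argument does not use simple connectivity, and it yields the following smooth version of \cite[Theorem 1.3]{C3}. An action is {\bf pseudofree} if it is free outside a finite set. A linear $\Z_n$-action on $\CP^2$ is specified by its {\bf weights} $(w_1,w_2,w_3)\in\Z_n^3$, taken up to permutation, translation and multiplication by a unit.

\begin{theorem}\label{rational}
Let $M$ be a symplectic $\Q$-homology $\CP^2$ with positive canonical class. Suppose that $\Z_p$ acts smoothly and pseudofreely on $M$, where $p\geq5$ is prime. Then $p\leq 11$, and the oriented tangent representations at the fixed points are those of one of the following linear actions:
\begin{itemize}
\item[(1)] $p=5$, with weights $(0,1,-1)$;
\item[(2)] $p=7$, with weights $(0,1,-1)$ or $(0,1,-2)$;
\item[(3)] $p=11$, with weights $(0,1,-2)$.
\end{itemize}
In case (3) there is a homomorphism $\pi_1(M)\to SO(3)$ with nonabelian image.
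\end{theorem}

\begin{remark}
(1) Pseudofreeness is automatic when $p$ does not divide $|H_1(M)|$, by Lemma \ref{fixed}. The case $p=7$ with weights $(0,1,-2)$ occurs on fake projective planes \cite{K}.

(2) The proof studies the minimal resolution $X$ of the quotient, as in \cite{K,C3}, although $X$ is now only a smooth manifold. We show that modulo $p$ it has a single pair of Seiberg--Witten basic classes, of square $9-l$, where $l$ is the number of exceptional spheres. An inequality of Noether type then gives $l\leq 11$, hence $p\leq 11$. When $p=11$ the inequality is an equality, and its proof produces an instanton on $X$. All of its energy escapes into the three exceptional plumbings, and a flat connection is left behind.

(3) The $SO(3)$-monopole cobordism is due to Pidstrigach and Tyurin \cite{PT}. Its use for inequalities of Noether type, predicted by Fintushel--Stern and Mari\~no--Moore--Peradze, is due to Feehan, Kronheimer, Leness and Mrowka \cite{FKLM}. Their result assumes the multiplicity conjecture \cite[\S3.1]{FKLM}, which says that a Seiberg--Witten moduli space in a lower Uhlenbeck level contributes a multiple of its invariant. We prove the mod $p$ consequence that we need in Theorem \ref{cob}, so our results are unconditional. (For recent related work see \cite{ST}, which is not used here.)

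Two other ingredients have close precedents. Congruences between the invariants of a manifold and of its quotient are treated by Nakamura \cite{N} and Baraglia \cite{B1}. Linearity of the tangent representations goes back to Edmonds and Ewing \cite{EE}, and Baraglia \cite{B2} obtains it by Seiberg--Witten theory, together with the weights of line bundles, for $\Z_p$-actions on definite manifolds with $H_1=0$. We include proofs of the versions we use.
\end{remark}

Section 2 constructs $X$, compares it with a toric surface, and computes its Seiberg--Witten invariants modulo $p$. Section 3 involves no group action and proves the cobordism theorem. Section 4 applies that theorem twice, first when $l\geq12$ and then when $p=11$, and deduces Theorems \ref{rational} and \ref{main}.

\section{Seiberg--Witten invariants of the resolved quotient}

\subsection{Conventions and fixed points}
Let $Z$ be a closed oriented $4$-manifold with $b_1=0$ and $b^+=1$, and choose a component of its positive cone. A metric $g$ determines, up to scale, a self-dual harmonic form $\omega_g$ with class in that component. The ray of this class is the {\bf period point}. A spin$^c$ structure $\ft$ has Seiberg--Witten dimension
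$$
d(\ft)=2\ind D_\ft-2=\tfrac14\big(c_1(\ft)^2-2\chi(Z)-3\sigma(Z)\big).
$$
Perturb the curvature equation by a form representing $\Lambda\in H^2(Z;\R)$, normalized so that reducible solutions occur when $(c_1(\ft)-\Lambda)\cdot\omega_g=0$. Let $x$ be the Chern class of the base point circle bundle. The value of $x^{d(\ft)/2}$ on the moduli space depends only on $\epsilon=\sgn((c_1(\ft)-\Lambda)\cdot\omega_g)$. We denote it by $SW^\epsilon_Z(\ft)$, with value $0$ when $d(\ft)<0$.

Throughout, $M$ is a symplectic $\Q$-homology $\CP^2$ with positive canonical class. Let $\deg:H^2(M)\to\Z$ be the surjection with $\deg K=3$. A spin$^c$ structure $\fs$ has odd degree $k=\deg c_1(\fs)$, and its Dirac index is $(k^2-1)/8$. Write $SW(\fs)=SW_M^{\sgn k}(\fs)$ for the invariant defined by small perturbations. Let $\fs_0$ be the conjugate of the canonical spin$^c$ structure, so that $\deg\fs_0=3$. Then
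\begin{equation}\label{swM}
SW(\fs)=\pm1 \text{ for } \fs=\fs_0,\bar\fs_0,\qquad SW(\fs)=0\text{ otherwise.}
\end{equation}
Indeed, by conjugation we may assume $k<0$. Then $SW(\fs)$ is the invariant of $\fs=\bar\fs_0\otimes L$ in Taubes' chamber. If it is nonzero, then $d(\fs)\geq0$, so $k\leq-3$ and $\deg L\leq0$. By \cite{T}, among bundles with $c_1(L)\cdot[\omega]\leq0$ only the trivial one has nonzero invariant in this chamber, and its invariant is $\pm1$.

\begin{lemma}\label{fixed}
Let $f$ be a diffeomorphism of $M$ of prime order $p$ acting trivially on $H^2(M;\Q)$. If $p$ does not divide $|H_1(M)|$, then $p$ is odd and $f$ has exactly three fixed points.
\end{lemma}

\begin{proof}
The fixed set has Euler characteristic $3$, and by Smith theory its total $\F_p$-Betti number is at most $3$. So it consists of three points, or of a point and a sphere $S$. In the second case the $G$-signature theorem reads
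$$
1=(S\cdot S)\csc^2(\theta/2)-\cot(\alpha/2)\cot(\beta/2),
$$
where $\theta,\alpha,\beta$ are the rotation angles. If $S\cdot S=0$, then $\alpha-\beta\equiv\pi \pmod{2\pi}$, which is impossible for two angles of the same prime order. Hence $S\cdot S>0$. A symplectic $4$-manifold containing a smooth sphere of positive square is rational or ruled \cite{Li}. So $M$ is diffeomorphic to $\CP^2$, contrary to \eqref{swM}. Finally, an involution with isolated fixed points has $G$-signature $0$ rather than $1$.
\end{proof}

We shall move period points by the following standard device.

\begin{lemma}\label{period}
Let $Z'\subset Z$ be a compact submanifold of codimension $0$ such that $H^2(Z',\partial Z';\R)$ is spanned by a class $\eta$ whose image in $H^2(Z;\R)$ lies in the chosen positive cone. When a collar of $\partial Z'$ is stretched, the period point tends to the ray of $\eta$.
\end{lemma}

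\begin{proof}
Attach cylindrical ends to $Z'$. By \cite[Proposition 4.9]{APS} the $L^2$ harmonic $2$-forms are spanned by one form representing $\eta$. This form is self-dual and decays exponentially. Cutting off a decaying primitive along the neck, we get closed forms on $Z$ in the class $\eta$ whose anti-self-dual parts tend to $0$ in $L^2$. The anti-self-dual harmonic part of $\eta$ is no larger.
\end{proof}

\subsection{The linear model}\label{standing}
For the rest of Section 2 we assume:

\vspace{1mm}
{\it The group $G=\Z_n$ acts smoothly and pseudofreely on $M$, where $n>1$ is a power of an odd prime $p$, and either $p\geq5$ or $H_1(M)=0$.}
\vspace{1mm}

By the Lefschetz formula, all nontrivial elements have the same three fixed points $q_1,q_2,q_3$. Let $Y=M/G$, and let $Y^\circ$ be the complement of open cone neighborhoods of its singular points.

If the isomorphism class of a line bundle or spin$^c$ structure is $G$-invariant, then the action lifts to it, uniquely up to a character of $G$. To see this, note that a connection with harmonic curvature for an invariant metric is unique up to gauge, as $b_1=0$. The lifts preserving it form a central extension of $G$ by $S^1$, and this extension splits because $G$ is cyclic. By \eqref{swM}, $\fs_0$ is invariant. There is also an equivariant line bundle $L$ of degree $1$. This is clear if $H_1(M)=0$. If $p\geq5$, combine $\det\fs_0$, of degree $3$, with the tensor product of the translates of a degree one bundle, of degree $n$.

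For an equivariant spin$^c$ structure $\fs$, let $I(\fs)$ be the equivariant Dirac index. Let $i(\fs)$ be the multiplicity of the trivial character in $I(\fs)$; it is the Dirac index on the orbifold $Y$. Let $SW_Y(\fs)$ be the Seiberg--Witten invariant of $Y$ for small perturbations.

We use Donaldson's theorem in the following form: {\it on a closed oriented $4$-orbifold with isolated singularities and $b_1=b^+=0$, every spin$^c$ Dirac operator has index at most $0$.} The proof by finite-dimensional approximation \cite{BF} applies equally to orbifolds, cf.\ \cite{FF}.

\begin{lemma}\label{cong}
The index $I(\fs)$ is an actual representation of $G$. If $i(\fs)\geq1$, then $SW_Y(\fs)\equiv\pm SW(\fs)\pmod p$.
\end{lemma}

\begin{proof}
For the first assertion, apply Donaldson's theorem to $-Y$ and to the twists of $\fs$ by all characters.

For the second, take an equivariant finite-dimensional approximation of the monopole map \cite{BF,B1}. It is a proper $S^1\times G$-map
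$$
f:V\oplus U\to V'\oplus U\oplus\R
$$
without zeros on $U$. Here $U$ is real, $V$ and $V'$ are complex with $V-V'=I(\fs)$, and $\R=H^+(M)$ is trivial. The restriction $f^G$ to the $G$-fixed subspaces approximates the monopole map of $Y$.

By hypothesis $V\cong V'\oplus\C\oplus I'$, with $G$ acting trivially on $\C$. Restricting $f$ to $V'\oplus\C\oplus U$ cuts the moduli spaces of $M$ and $Y$ by $\dim I(\fs)-1$ and $i(\fs)-1$ hyperplanes respectively. After this restriction, $SW(\fs)$ and $SW_Y(\fs)$ count the circles of zeros of $f$ and $f^G$.

For each closed subgroup of $S^1\times G$, its fixed subspace in $V'\oplus U$ has smaller dimension than its fixed subspace in the target. By induction over orbit types, a small equivariant perturbation therefore removes all zeros on $V'\oplus0\oplus U$. Every circle of zeros now meets $V'\oplus\R_{>0}\oplus U$ exactly once. On this half-space $f$ has compact zero set, so it defines a $G$-map $\phi$ from the sphere $(V'\oplus\R\oplus U)^+$ to itself. The two invariants are $\pm\deg\phi$ and $\pm\deg\phi^G$. Since $G$ is a $p$-group, the Lefschetz numbers of $\phi$ and $\phi^G$ agree modulo $p$, and the congruence follows.
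\end{proof}

\begin{lemma}\label{linear}
Let $w_i\in\Z_n$ be the weight of $L$ at $q_i$, and let $\{i,j,k\}=\{1,2,3\}$.
\begin{itemize}
\item[(1)] The oriented tangent representation at $q_i$ has rotation numbers $(w_i-w_j,w_i-w_k)$. In particular, these differences are units.
\item[(2)] The weights of equivariant line bundles of degree $d$ are exactly the triples $(dw_i+c)_{i}$ with $c\in\Z_n$.
\item[(3)] If $\deg\fs=3$ and $I(\fs)$ is the trivial character, then $\det\fs$ has weight $2w_i-w_j-w_k$ at $q_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(a_i,b_i)$ be the rotation numbers at $q_i$, which are defined up to order and a common sign. Let $\fs$ be equivariant of degree $3$, and write the weights of $\det\fs$ as $c_i+3w_i$. The indices of $\fs\otimes L^{-2}$, $\fs\otimes L^{-1}$ and $\fs$ have dimensions $0$, $0$ and $1$. By Lemma \ref{cong} the first two vanish and the third is a character, say of weight $e$.

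Let $\zeta\neq1$ be an $n$-th root of unity. Divide by $2$ in $\Z_n$, and put
$$
[a]=\zeta^{a/2}-\zeta^{-a/2},\qquad x_i=\zeta^{w_i},\qquad u_i=\frac{\zeta^{(c_i-w_i)/2}}{[a_i][b_i]}.
$$
The equivariant index theorem gives $\sum u_i=\sum u_ix_i=0$ and $\sum u_ix_i^2=\zeta^e$. Hence $u_i(x_i-x_j)(x_i-x_k)=\zeta^e$, that is,
$$
\zeta^{(c_i+w_1+w_2+w_3)/2-e}\,[w_i-w_j][w_i-w_k]=[a_i][b_i].
$$
Both products of brackets are real, and the right side is nonzero. As $n$ is odd, the power of $\zeta$ equals $1$. Thus $c_i=2e-w_1-w_2-w_3$, which proves (3).

The identity $[w_i-w_j][w_i-w_k]=[a_i][b_i]$ now holds for all $n$-th roots of unity, hence in $\Z[G]$. Each side has two positive and two negative terms, without cancellation. Comparing them gives (1).

Tensoring $\fs$ with an equivariant line bundle of degree $0$ adds twice its weights to the $c_i$. Since the $c_i$ remain equal to each other, the three weights are equal. This proves (2).
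\end{proof}

Let a generator of $G$ act on $\CP^2$ with weights $-w_i$. Then the tangent representations, and the weights of equivariant line bundles of each degree, are the same as on $M$. Let $X_0$ be the minimal resolution of $\CP^2/G$, with canonical class $K_0$. Let $N=N_1\sqcup N_2\sqcup N_3$ be a regular neighborhood of its three exceptional chains, and let $l$ be the total number of spheres in these chains. Using Lemma \ref{linear}(1), define the closed smooth manifold
$$
X=Y^\circ\cup N .
$$
It has $b_1=0$, $b^+=1$ and $2\chi+3\sigma=K_0^2=9-l$.

A line bundle on $Y^\circ$ is the same thing as an equivariant line bundle on $M$, so classes on $X$ have a degree. Modulo torsion, a class is determined by its degree $d$ and its restriction $y\in H^2(N)$, and its square is $d^2/n+y^2$. A pair $(d,y)$ occurs exactly when $y|_{\partial N}$ is one of the triples in Lemma \ref{linear}(2). The same description holds on $X_0$. We thus obtain an isometry
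\begin{equation}\label{isom}
H^2(X)/\mathrm{Tor}\cong H^2(X_0)
\end{equation}
preserving degrees and restrictions to $N$, and we use it as an identification. Let $h$ be the class with $h\cdot\alpha=\deg\alpha$ for all $\alpha$, and choose the positive cone containing it. On $X_0$ the class $h$ is nef, and the only curves orthogonal to it are the exceptional ones.

\subsection{The toric surface $X_0$}

\begin{lemma}\label{char}
There is an orthogonal basis $H,e_1,\dots,e_l$ of $H^2(X_0)$, with $H^2=1$, $e_i^2=-1$, $\deg H>0$ and $K_0=-3H+\sum e_i$, which has the following property. If $\kappa$ is characteristic and $\kappa^2\geq K_0^2$, then $\kappa\cdot H$ and $\deg\kappa$ have the same sign, and $|\deg\kappa|\geq3$, with equality only for $\kappa=\pm K_0$.
\end{lemma}

\begin{proof}
The surface $X_0$ is a Hirzebruch surface blown up $l-1\geq2$ times. Every Hirzebruch surface deforms to one of index $0$ or $1$. So $X_0$ is a limit of surfaces which are iterated blow-ups of $\CP^2$. Take the standard basis on these surfaces, where $H$ is nef. A class which is effective on them is effective on $X_0$, by semicontinuity. Applied to $H$, which has positive square, this gives $\deg H>0$.

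The number $\kappa\cdot H$ is odd, and we may assume it is positive. Write $\kappa=2D-K_0$. Then $D\cdot(D-K_0)\geq0$ and $(K_0-D)\cdot H<0$. By Riemann--Roch, $D$ is effective on the nearby surfaces, hence on $X_0$. Therefore $\deg\kappa=2\deg D+3\geq3$. If equality holds, then $D$ is supported on the exceptional chains, so $D^2\geq K_0\cdot D\geq0$. Negative definiteness gives $D=0$.
\end{proof}

\begin{lemma}\label{length}
If $l\leq11$, then either $n\leq7$ and the weights are $(0,1,-1)$, or $n\in\{7,11\}$ and the weights are $(0,1,-2)$.
\end{lemma}

\begin{proof}
Let $D_1,D_2,D_3\subset X_0$ be the proper transforms of the images of the coordinate lines. They are disjoint. Each has square $(1-q-q')/n$ for some $1\leq q,q'\leq n-1$. This is an integer, so it is $-1$.

Blowing down the $D_i$ gives a smooth toric surface with $K^2=12-l\geq1$, on which $h^0(-K)\geq K^2+1\geq2$. So there is a nonconstant invariant Laurent monomial $z_1^{m_1}z_2^{m_2}z_3^{m_3}$, with $\sum m_i=0$, which has at most simple poles along the boundary curves of that surface. Its order along $D_i$ is $m_i$, and is also the sum of its orders along the two neighbors of $D_i$. Hence $m_i\geq-2$.

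Invariance means $\sum m_iw_i=0$. Since $2$ and the differences $w_i-w_j$ are units, no $m_i$ vanishes. Up to order, $(m_i)$ is therefore a multiple of $(2,-1,-1)$ by $1$, $-1$ or $2$, or it is $(3,-1,-2)$. So the weights are $(0,1,-1)$ or $(0,1,-2)$.

For the weights $(0,1,-1)$, the chains are $A_{n-1}$ and two copies of $[\frac{n+1}2,2]$. Hence $l=n+3$ and $n\leq 7$. For the weights $(0,1,-2)$, the singularities are $\frac1n(1,-2)$, $\frac1n(1,3)$ and $\frac1n(2,3)$. The first has the chain $[2,\dots,2,3]$ of length $\frac{n-1}2$. The other two have the chains
$$
\begin{array}{lll}
[\frac{n+2}3,2,2] &\text{and}\quad [2,\frac{n+5}6,3] &\text{if } n\equiv1\pmod 6,\\[1mm]
{}[\frac{n+1}3,3] &\text{and}\quad [2,\frac{n+7}6,2,2] &\text{if } n\equiv5\pmod 6.
\end{array}
$$
Hence $l=(n+11)/2$ and $n\in\{5,7,11\}$. For $n=5$ the two triples of weights are equivalent.
\end{proof}

\subsection{The basic classes of $X$ modulo $p$}

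\begin{theorem}\label{swX}
There is a spin$^c$ structure $\ft_0$ on $X$ with $c_1(\ft_0)=-K_0$ modulo torsion such that, for every spin$^c$ structure $\ft$,
$$
SW_X^{\sgn\deg\ft}(\ft)\not\equiv0\pmod p\quad\Longleftrightarrow\quad\ft\in\{\ft_0,\bar\ft_0\}.
$$
\end{theorem}

\begin{proof}
The restriction of $\ft$ to $Y^\circ$ determines an equivariant spin$^c$ structure $\fs$ on $M$. Put $j=i(\fs)-\ind D_\ft$. By excision, $-j$ is a sum of Dirac indices on the negative definite orbifolds obtained by coning off the $\partial N_i$. So $j\geq0$, and $d(\ft)\geq0$ implies $i(\fs)\geq1$. In that case
\begin{equation}\label{blowup}
SW_X^{\sgn\deg\ft}(\ft)=\pm SW_Y(\fs).
\end{equation}

This is the generalized blow-up formula for a splitting along lens spaces (see \cite[\S8]{FS2}, \cite{Fr}, \cite[Chapter 4]{Nic}), with cones in the role of $4$-balls. We recall why it applies. Attach cylindrical ends of positive scalar curvature to $Y^\circ$. For a small generic perturbation its moduli space $\mathcal M$ is a closed manifold of dimension $2i(\fs)-2$; there are no reducibles because $\deg\fs\neq0$. On the cones, and generically on $N$, the only solution is the reducible one, and its Dirac operator is injective. The cokernel has complex dimension $0$ on the cones and $j$ on $N$. For long necks, the moduli space of $Y$ is thus $\mathcal M$, and that of $X$ is cut out of $\mathcal M$ by a section of a bundle with Euler class $x^j$. By Lemma \ref{period} the period point of $X$ is close to $h$, so the chamber is $\sgn\deg\ft$. Both sides of \eqref{blowup} therefore equal $\pm\langle x^{i(\fs)-1},[\mathcal M]\rangle$.

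Give $\fs_0$ the unique lift for which $I(\fs_0)$ is trivial. By Lemma \ref{linear}(3) its determinant has the weights of $\det T\CP^2$. So it glues to the canonical spin$^c$ structure of $N$ and gives $\ft_0$, with $c_1(\ft_0)=-K_0$ and $d(\ft_0)=0$. By \eqref{blowup}, Lemma \ref{cong} and \eqref{swM}, the invariant of $\ft_0$ is $\pm1$ modulo $p$, and so is that of $\bar\ft_0$.

Conversely, let the invariant of $\ft$ be nonzero modulo $p$, and assume $\deg\ft>0$. The same three facts show that $\fs$ is a lift of $\fs_0$ with $i(\fs)\geq1$. It is therefore the chosen lift, and $\ft=\ft_0$ on $Y^\circ$. By Lemma \ref{char}, $c_1(\ft)=-K_0$ modulo torsion, so $\ft=\ft_0$ on the simply connected $N_i$. Since $H^1(\partial N)=0$, it follows that $\ft=\ft_0$.
\end{proof}

\section{A monopole cobordism modulo $p$}

In this section $X$ is any closed connected oriented Riemannian $4$-manifold with $b_1=0$ and $b^+=1$, and $p$ is any prime. We abbreviate anti-self-dual to ASD.

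\begin{theorem}\label{cob}
Let $\ft_*$ be a spin$^c$ structure on $X$ with $d(\ft_*)=0$, and let $\xi\in H^2(X;\Z)$ satisfy
$$
c_1(\ft_*)\cdot\xi-\xi^2=4 .
$$
Assume that no $SO(3)$-bundle with $w_2\equiv\xi$ and $p_1\geq\xi^2$ carries an ASD connection. Put $\Lambda=c_1(\ft_*)+\xi$, and let $\cT$ be the set of spin$^c$ structures $\ft$ with $(c_1(\ft)-\Lambda)^2\geq\xi^2$. For $\ft\in\cT$ put
$$
\nu(\ft)=SW_X^\epsilon(\ft),\qquad\epsilon=\sgn\big((c_1(\ft)-\Lambda)\cdot\omega_g\big).
$$
If $p$ divides $\nu(\ft)$ for all $\ft\in\cT\setminus\{\ft_*\}$, then $p$ divides $\nu(\ft_*)$.
\end{theorem}

The sign $\epsilon$ is nonzero, since otherwise $c_1(\ft)-\Lambda$ would give a reducible ASD connection of the excluded kind.

We shall consider a one-dimensional moduli space of $SO(3)$-monopoles. Its ends approach abelian monopoles, possibly with bubbles, and we make no attempt to describe the ends with bubbles. Instead we vary the equations in a large finite-dimensional family. In this family the abelian moduli spaces with $p\mid\nu(\ft)$ bound modulo $p$, and an exact sequence shows that they contribute nothing.

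\subsection{The equations}
Let $W^\pm$ be the spinor bundles of $\ft_*$, with Clifford multiplication $\rho$. Let $E_\ell$, for $\ell\geq0$, be the $U(2)$-bundle with $c_1=\xi$ and $c_2=-\ell$, so that $p_1(\mathfrak{su}(E_\ell))=\xi^2+4\ell$. Fix a spin$^c$ connection and a connection on the common determinant line of the $E_\ell$.

Let $\cP$ be the convex open set of smooth pairs $\pi=(\tau,\vartheta)$, where $\tau$ is an endomorphism of $\Lambda^+$ with positive definite symmetric part and $\vartheta$ is a section of $\Hom(W^+,W^-)$. For a connection $A$ on $E_\ell$ with the fixed determinant and a section $\Phi$ of $W^+\otimes E_\ell$, consider
\begin{equation}\label{mono}
(F_A^+)_0=\tau\mu(\Phi),\qquad D_A\Phi+\vartheta\Phi=0 .
\end{equation}
Here $\mu(\Phi)\in\Lambda^+\otimes\mathfrak{su}(E_\ell)$ is the part of $\Phi\otimes\Phi^*$ which is trace-free in both factors. If $\Phi$ has singular values $s_1,s_2$ at a point, then the singular values of the $3\times3$ matrix $\mu(\Phi)$ are a fixed multiple of $s_1^2+s_2^2$, $2s_1s_2$, $2s_1s_2$. In particular $|\mu(\Phi)|\geq c|\Phi|^2$.

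Let $Z_\ell$ be the space of solutions modulo unitary automorphisms of constant determinant. By \cite[Theorem 1.3]{FL} its expected dimension is
\begin{equation}\label{dim}
-2p_1-6+\tfrac12(p_1+\Lambda^2-\sigma(X))-1=1-6\ell ,
\end{equation}
where we used $p_1=\xi^2+4\ell$ and $c_1(\ft_*)^2=\sigma(X)+8$. By the hypothesis on ASD connections, $\Phi\not\equiv0$ for every solution and every parameter.

We need Uhlenbeck compactness (\cite[Theorem 1.1 and \S4]{FL}; see also \cite{Te}): {\it over a compact set of parameters, only finitely many $Z_\ell$ are nonempty, and the space $\bigsqcup_\ell Z_\ell\times\Sym^\ell X$ of ideal solutions is compact and Hausdorff.} In those references $\pi$ is taken near $(1,0)$, in order to obtain a priori bounds. These bounds hold on all of $\cP$. Indeed, $\langle\tau\mu,\mu\rangle\geq c|\Phi|^4$, so the Weitzenb\"ock formula gives
$$
\tfrac12\Delta|\Phi|^2+|\nabla_A\Phi|^2+c|\Phi|^4\leq C|\Phi|^2+C|\Phi||\nabla_A\Phi| ,
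$$
with positive constants locally uniform in $\pi$. This bounds $\Phi$ and $F_A^+$ in $L^\infty$, and then $\nabla_A\Phi$ and $F_A$ in $L^2$. The remainder of the compactness proof (gauge fixing, regularity and removal of point singularities) is local and does not depend on the size of $\pi$.

Call a solution {\bf abelian} if $\Phi$ takes values in $W^+\otimes L$ for a parallel line subbundle $L\subset E_\ell$. Put $\ft=\ft_*\otimes L$. Then $(c_1(\ft)-\Lambda)^2=\xi^2+4\ell$, so $\ft\in\cT$ and $\ell=\ell(\ft)$ is determined by $\ft$. For a connection $a$ on $L$ and a spinor $\varphi$, the equations \eqref{mono} become
\begin{equation}\label{ab}
2F_a^+-F_{\det}^+=i\,\tau q(\varphi),\qquad D_a\varphi+\vartheta\varphi=0,
\end{equation}
where $q(\varphi)\in\Lambda^+$ is the usual quadratic term, suitably normalized. For $\pi=(1,0)$ these are the Seiberg--Witten equations of $\ft$ perturbed by a form representing $\Lambda$. Since $\cP$ is convex and $\varphi$ never vanishes identically, any regular moduli space of \eqref{ab} computes $\nu(\ft)$.

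\subsection{Generic families of parameters}
Fix linearly independent smooth pairs $\pi_1,\pi_2,\dots$ whose span is dense in the vector space containing $\cP$. For $\pi_0\in\cP$ and $k\geq0$, let
$$
\cP_k=\cP\cap(\pi_0+\R\pi_1+\dots+\R\pi_k).
$$
Let $R_{\ft,k}$ be the moduli space of \eqref{ab} parametrized by $\cP_k$.

The known obstacle to transversality is the possible presence of nonabelian solutions with $\Phi$ of rank one. Feehan \cite{F} and Teleman \cite{Te} exclude them for a single generic parameter and a generic metric. We need to exclude them in families, with the metric fixed.

\begin{lemma}\label{generic}
For generic $\pi_0$ the following hold for all $k$, $\ell$ and $\ft\in\cT$.
\begin{itemize}
\item[(1)] A solution with parameter in $\cP_k$ is abelian if $\Phi$ has rank at most one everywhere.
\item[(2)] The space of nonabelian solutions parametrized by $\cP_k$ is cut out transversely.
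\item[(3)] The space $R_{\ft,k}$ is cut out transversely by \eqref{ab}.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose $\Phi$ has rank one on an open set, and the line it spans in $E_\ell$ has nowhere vanishing second fundamental form $\beta$ there. We show that this imposes a condition of infinite codimension on the jets of $\pi$.

Choose a local unitary frame of $E_\ell$, compatible with a fixed trivialization of the determinant, whose first vector spans this line. Then $\Phi=(\varphi,0)$, and $A$ is given by a real diagonal $1$-form $\alpha$ and the complex $1$-form $\beta$. Use the remaining $U(1)$ freedom to write $\varphi=s(1,z)$, with $s>0$ and $z$ complex, in one of countably many fixed local frames of $W^+$. The off-diagonal parts of \eqref{mono} are
\begin{equation}\label{off}
\rho(\beta)\varphi=0,\qquad (d\beta-2i\alpha\wedge\beta)^+=0 .
\end{equation}
The first says that $\beta$ has type $(1,0)$ for the almost complex structure determined by $\varphi$. In a suitable fixed unitary coframe this means
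$$
\beta=u(\theta_1+z\bar\theta_2)+v(\theta_2-z\bar\theta_1),\qquad (u,v)\in\C^2\setminus\{0\}.
$$
The map $\alpha\mapsto(\alpha\wedge\beta)^+$ is injective on real $1$-forms. So the second equation in \eqref{off} expresses $\alpha$ through the $1$-jet of $(z,u,v)$. The $(0,2)$-part of that equation does not involve $\alpha$. It says that
$$
(dz)^{0,1}\wedge(u\bar\theta_2-v\bar\theta_1)^{0,1}
$$
is a given function of the point and of $z,u,v$. The second factor is nonzero, so locally this can be solved for one partial derivative of $z$.

Put $J_r=\binom{r+4}4$. At each point the $(r+2)$-jet of $(s,z,u,v)$ is now determined by the jets of the five real functions in $(s,u,v)$ and by the jet of $z$ along a coordinate hyperplane. It therefore depends on at most $5J_{r+2}+2\binom{r+5}3$ real parameters.

The diagonal parts of \eqref{mono} prescribe $\vartheta\varphi$ and $\tau q(\varphi)$ in terms of the $2$-jet of $(s,z,u,v)$. As $\varphi\neq0$, this imposes $(4+3)J_r$ independent affine conditions on the $r$-jet of $\pi$. Hence that $r$-jet lies in a fixed countable union of smooth images of manifolds whose dimension is less than that of the jet bundle by at least
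$$
7J_r-5J_{r+2}-2\tbinom{r+5}3=r^4/12+O(r^3).
$$
For large $r$ this exceeds $k+4$. By jet transversality, for generic $\pi_0$ the jets of the members of $\cP_k$ avoid this set.

Thus, if $\Phi$ has rank at most one everywhere, the line it spans is parallel on $\{\Phi\neq0\}$. By Aronszajn's unique continuation theorem this set is dense, and $\Phi$ vanishes nowhere to infinite order. At each point of $X$, consider the subspace of $E_\ell$ spanned by the components of all the derivatives $\nabla_A^j\Phi$, $j\geq0$. It is nonzero, and by density it has dimension at most one. These subspaces form a smooth line subbundle, which is parallel on a dense set and hence everywhere.

(2) By (1), a nonabelian solution has rank two on an open set. There $\mu(\Phi)$ has rank three, so the variations $\delta\tau\,\mu(\Phi)$ and $\delta\vartheta\,\Phi$ take arbitrary values. An element of the cokernel of the universal linearization therefore vanishes on an open set. It satisfies an equation of Dirac type, so it vanishes identically. Now apply the Sard--Smale theorem with $\pi_0$ as the parameter.

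(3) The same argument applies on the set $\{\varphi\neq0\}$.
\end{proof}

Fix such a $\pi_0$. Then $R_{\ft,k}$ is an oriented manifold of dimension $d(\ft)+k$, proper over $\cP_k$, and it contains the closed manifold $R_{\ft,0}$.

\subsection{Homology of the abelian locus}

\begin{lemma}\label{bound}
Let $\ft\in\cT$ have $d(\ft)=2m\geq0$, and let $k$ be sufficiently large.
\begin{itemize}
\item[(1)] If $p$ divides $\nu(\ft)$, then $[R_{\ft,0}]=0$ in $H_{2m}(R_{\ft,k};\F_p)$.
\item[(2)] If $m=0$, then $R_{\ft,0}$ lies in a single component of $R_{\ft,k}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R$ be the moduli space of \eqref{ab} over all parameters of a fixed high Sobolev class, with $\tau$ positive as before. It is a Hilbert manifold, and its projection to the parameters is Fredholm. We first show that
\begin{equation}\label{hom}
x^m:H_{2m}(R;\F_p)\to\F_p\quad\text{is an isomorphism.}
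\end{equation}

Choose $a_0$ with $2F_{a_0}-F_{\det}$ harmonic, and write $a=a_0+b$ with $d^*b=0$. The harmonic part of the curvature equation has the form
$$
\int_X\langle\tau q(\varphi),\eta\rangle=1,
$$
where $\eta$ is a fixed nonzero multiple of $\omega_g$. The remaining part determines $b$ from $(\tau,\varphi)$. Replace the variable $\vartheta$ by $\vartheta'=\vartheta+\rho(b)$, and put
$$
\cK=\{(\vartheta',[\varphi]) : \varphi\neq0,\ (D_{a_0}+\vartheta')\varphi=0\},
$$
where $[\varphi]$ is the complex line through $\varphi$. By unique continuation $\cK$ is a Hilbert manifold. The harmonic equation fixes the scale of $\varphi$. So $R$ is homeomorphic to the open set of triples $(\tau,\vartheta',[\varphi])$ with $(\vartheta',[\varphi])\in\cK$ and $\int\langle\tau q(\varphi),\eta\rangle>0$.

The projection of this open set to $\cK$ has convex fibers. By a partition of unity it is a homotopy equivalence onto its image $\cK'$. Suppose $q(\varphi)$ and $\eta$ are linearly independent at some point. Adding a skew endomorphism to the identity makes the integrand positive near that point, and multiplying by a positive function concentrated there makes the integral positive. Hence, on the closed set $\cK\setminus\cK'$, the forms $q(\varphi)$ and $\eta$ are everywhere dependent.

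Given an element of $\cK\setminus\cK'$, choose $r$ points of $X$ at which $\varphi$ and $\eta$ are nonzero. Near these points any variation of $\varphi$ can be compensated by a variation of $\vartheta'$. So evaluating $[\varphi]$ at the $r$ points is locally a submersion $\cK\to(\CP^1)^r$, and it maps $\cK\setminus\cK'$ to a finite set. As $r$ is arbitrary, $\cK\setminus\cK'$ has infinite codimension. By general position $\cK'\to\cK$ is a weak homotopy equivalence.

The projection of $\cK$ to the vector space of all $\vartheta'$ is proper. The Dirac index is $m+1$, so every fiber is a complex projective space of dimension at least $m$, on which $x$ is a generator. In degrees at most $2m$, the direct image sheaves of $\F_p$ are therefore zero in odd degree, and constant with generator $x^j$ in degree $2j$. The base is contractible, so the Leray spectral sequence gives $H^{2m}(\cK;\F_p)=\F_p\,x^m$. This proves \eqref{hom}.

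Both assertions of the lemma thus hold with $R$ in place of $R_{\ft,k}$. The chains and paths involved lie in a compact set $C\subset R$. It remains to deform $C$ into some $R_{\ft,k}$ while fixing $R_{\ft,0}$. Choose $j$ such that the span of $\pi_1,\dots,\pi_j$ is transverse to the parameter map along $C$. Let $Q$ be the orthogonal projection onto the complement of that span. Then $y=Q(\pi-\pi_0)$ is a submersion near $C$. Let $\Pi_k$ be the orthogonal projection onto the span of $\pi_1,\dots,\pi_k$. For large $k$ the segments from $y$ to $\Pi_ky$ are uniformly short on $C$. Their horizontal lifts give the required deformation.
\end{proof}

\subsection{Proof of Theorem \ref{cob}}
We may assume that $R_{\ft_*,0}$ contains a point $r_*$. Only finitely many $R_{\ft,0}$ are nonempty. Choose $k$ so that Lemma \ref{bound} applies to all of them. Choose a convex open neighborhood $B$ of $\pi_0$, relatively compact in $\cP_k$, over which all the resulting chains and paths lie. From now on all moduli spaces are parametrized by $B$, and $R_\ft$ denotes the part of $R_{\ft,k}$ over $B$.

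The space $\bar Z$ of ideal solutions is locally compact and Hausdorff, and its projection $f:\bar Z\to B$ is proper. Decompose it as
$$
\bar Z=U\sqcup T\sqcup S,\qquad S=\bigsqcup_{\ft\in\cT}S_\ft,\qquad S_\ft=R_\ft\times\Sym^{\ell(\ft)}X .
$$
Here $U$ consists of the nonabelian solutions with $\ell=0$, and $T$ of the nonabelian ideal solutions with $\ell\geq1$. Finitely many $S_\ft$ are nonempty, and each is closed, being proper over $B$. By Lemma \ref{generic} and \eqref{dim}, the open set $U$ is a manifold of dimension $k+1$. We orient it by a trivialization of the determinant line over the whole configuration space; such a trivialization exists by \cite{D1}, the Dirac part being complex. The set $T$ is closed in $\bar Z\setminus S$. It is stratified by finitely many manifolds, of dimension at most
$$
(k+1-6\ell)+4\ell\leq k-1 .
$$

We use sheaf cohomology with compact supports and coefficients in $\F_p$. Since $H^k_c(T)=H^{k+1}_c(T)=0$, we have $H_c^{k+1}(\bar Z\setminus S)\cong H_c^{k+1}(U)$. The coboundary followed by integration over $U$ gives a homomorphism
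$$
\lambda:\bigoplus_\ft H^k_c(S_\ft)=H^k_c(S)\to H^{k+1}_c(\bar Z\setminus S)\to\F_p .
$$
By exactness, $\lambda$ vanishes on classes restricted from $\bar Z$. If $\theta$ is the orientation class in $H^k_c(B)$, then
\begin{equation}\label{sum}
\sum_\ft\lambda(f^*\theta|_{S_\ft})=0 .
\end{equation}

The class $f^*\theta|_{S_\ft}$ is pulled back from $f^*\theta\in H^k_c(R_\ft)$, which is Poincar\'e dual to the regular fiber $R_{\ft,0}$. For $\ft\neq\ft_*$ this fiber is empty or bounds modulo $p$, so the term of $\ft$ in \eqref{sum} vanishes. For $\ft_*$ we have $\ell(\ft_*)=0$, and $[R_{\ft_*,0}]=\pm\nu(\ft_*)[r_*]$ by Lemma \ref{bound}(2). Therefore
$$
\nu(\ft_*)\,\lambda(PD[r_*])=0\quad\text{in }\F_p .
$$

It remains to show that $\lambda(PD[r_*])=\pm1$. This can be computed in any open neighborhood of $r_*$ in $\bar Z$. As $r_*$ lies in the top level, an ordinary Kuranishi model describes such a neighborhood.

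The stabilizer of $r_*$ is the circle acting on the summand of $E_0$ complementary to $L$. The deformation complex splits into the Seiberg--Witten complex, which is regular of dimension $0$, and a complex on which this circle acts with weight one. By \eqref{dim} the latter has complex index $1$. So a neighborhood of $r_*$ is
$$
\{(b,z)\in B'\times\C^{j+1} : |z|<\delta,\ \psi(b,z)=0\}/S^1 ,
$$
where $B'\subset B$ is a small ball and $\psi$ is an equivariant map to $\C^j$. The abelian solutions are the points with $z=0$. Elsewhere $\psi$ is transverse to zero, and the orientation it induces agrees with that of $U$ up to one overall sign.

The map $(b,|z|)$ from this neighborhood to $B'\times[0,\delta)$ is proper, and it is a homeomorphism over $B'\times\{0\}$. By naturality of the coboundary, $\pm\lambda(PD[r_*])$ is its degree over $B'\times(0,\delta)$. A regular fiber is the zero set of a section of $\mathcal O(1)^{\oplus j}$ over $\CP^j$, so the degree is $\pm1$. This proves Theorem \ref{cob}. \qed

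\section{From monopoles to bounds on the group}

In the first two subsections we return to the assumptions of \S\ref{standing}, to the manifold $X=Y^\circ\cup N$, and to the identification \eqref{isom}. We apply Theorem \ref{cob} with $\ft_*=\bar\ft_0$, so that $c_1(\ft_*)=K_0$. Classes $\xi$ are lifted arbitrarily to $H^2(X;\Z)$.

\subsection{An inequality of Noether type}

\begin{lemma}\label{exist}
Let $K_0\cdot\xi-\xi^2=4$, and put $\Lambda=K_0+\xi$. Suppose $K_0\cdot\Lambda<0$. Suppose also that either $\eta=H$ and $\Lambda\cdot H=0$, or $\eta=h$ and $|\deg\Lambda|<3$. Then for every metric with period point sufficiently close to $\eta$, some $SO(3)$-bundle with $w_2\equiv\xi$ and $p_1\geq\xi^2$ carries an ASD connection.
\end{lemma}

\begin{proof}
Suppose not. Let $\ft\in\cT$ have $d(\ft)\geq0$, and put $\gamma=c_1(\ft)-\Lambda$. By Lemma \ref{char}, $\gamma\cdot\eta$ is a nonzero integer with the sign of $\deg\ft$. Since $\gamma^2\geq\xi^2$, the component of $\gamma$ orthogonal to $\eta$ has norm at most a constant times $|\gamma\cdot\eta|$. So $\gamma\cdot\omega_g$ has the same sign for all period points in a neighborhood of $\eta$ which does not depend on $\ft$.

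Thus $\nu(\ft)$ is the invariant considered in Theorem \ref{swX}, and it is prime to $p$ exactly when $\ft$ is $\ft_0$ or $\bar\ft_0$. But $\ft_0\notin\cT$, because $(-K_0-\Lambda)^2-\xi^2=4K_0\cdot\Lambda<0$. This contradicts Theorem \ref{cob}.
\end{proof}

\begin{lemma}\label{noether}
We have $l\leq11$.
\end{lemma}

\begin{proof}
Suppose $l\geq12$, and put $\xi=3H-e_1-\dots-e_{11}$. Then
$$
\xi^2=-2,\qquad K_0\cdot\xi=2,\qquad \Lambda=e_{12}+\dots+e_l,\qquad K_0\cdot\Lambda=11-l<0 .
$$
Apply Lemma \ref{period} to a tubular neighborhood of a connected surface representing $H$. This gives a nonempty open set of metrics to which Lemma \ref{exist} applies. The resulting ASD connections have $-2\leq p_1\leq0$ and $p_1\equiv\xi^2\pmod4$. So $p_1=-2$, they are not flat, and their moduli space has expected dimension $-2p_1-6=-2$.

For a generic metric there are no such connections \cite[\S2(i)]{KM}. Those with holonomy in $O(2)$ are excluded because $b^+$ with coefficients in any real line bundle is positive: it is $1$ for the trivial bundle, and at least $2$ otherwise, by the index theorem. The others are excluded by the generic metrics theorem.
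\end{proof}

\subsection{The order eleven}
Suppose now that $n=11$. By Lemmas \ref{noether} and \ref{length} there is only one possible surface $X_0$. Its boundary cycle is given in Table 1, where the $F_{i,j}$ are the spheres in $N_i$. Indeed, the rays of $D_1,D_2,D_3$ sum to zero and span a sublattice of index $11$, so the table describes the minimal resolution of a pseudofree quotient $\CP^2/\Z_{11}$ with $l=11$. The fourth column defines a divisor class $\xi$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
curve & ray & square & coefficient in $\xi$ & intersection with $\xi$\\ \hline
$D_1$ & $(4,-1)$ & $-1$ & $2$ & $1$\\ \hline
$F_{1,1}$ & $(1,0)$ & $-4$ & $1$ & $-1$\\
$F_{1,2}$ & $(0,1)$ & $-3$ & $1$ & $-1$\\ \hline
$D_2$ & $(-1,3)$ & $-1$ & $1$ & $0$\\ \hline
$F_{2,1}$ & $(-1,2)$ & $-2$ & $0$ & $1$\\
$F_{2,2}$ & $(-1,1)$ & $-2$ & $0$ & $0$\\
$F_{2,3}$ & $(-1,0)$ & $-3$ & $0$ & $0$\\
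$F_{2,4}$ & $(-2,-1)$ & $-2$ & $0$ & $-1$\\ \hline
$D_3$ & $(-3,-2)$ & $-1$ & $-1$ & $1$\\ \hline
$F_{3,1}$ & $(-1,-1)$ & $-3$ & $0$ & $0$\\
$F_{3,2}$ & $(0,-1)$ & $-2$ & $1$ & $0$\\
$F_{3,3}$ & $(1,-1)$ & $-2$ & $2$ & $-1$\\
$F_{3,4}$ & $(2,-1)$ & $-2$ & $2$ & $0$\\
$F_{3,5}$ & $(3,-1)$ & $-2$ & $2$ & $0$
\end{tabular}
\vspace{2mm}
\caption{The toric surface $X_0$ and the class $\xi$ for $n=11$.}
\end{table}

Since $-K_0$ is the sum of the boundary curves and $\deg D_i=1$, the table gives
$$
\xi^2=-3,\qquad K_0\cdot\xi=1,\qquad\deg\xi=2,\qquad K_0\cdot\Lambda=-1,\qquad\deg\Lambda=-1 .
$$
So Lemma \ref{exist} applies with $\eta=h$.

Describe a class $y\in H^2(N_i)$ by its values on the $F_{i,j}$, and put $|y|^2=-y^2$. Inverting the three intersection matrices, we obtain
\begin{equation}\label{ys}
\begin{array}{lll}
y_1=(1,-1): & |y_1|^2=5/11, & K_0\cdot y_1=-1/11,\\
y_2=(1,0,0,-1): & |y_2|^2=13/11, & K_0\cdot y_2=1/11,\\
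y_3=(0,0,1,0,0): & |y_3|^2=15/11, & K_0\cdot y_3=-3/11.
\end{array}
\end{equation}
For the last column, the discrepancies of the three chains are $-(7,6)/11$, $-(2,4,6,3)/11$ and $-(5,4,3,2,1)/11$. Note that $y_i\equiv\xi|_{N_i}\pmod2$, and that $\sum|y_i|^2=3=-\xi^2$.

We normalize the {\bf energy} of an ASD connection $A$ on an $SO(3)$-bundle to be $\mathcal E=-\int p_1(A)$.

\begin{lemma}\label{energy}
Give $N_i$ a generic metric with a round cylindrical end. Every finite energy ASD connection on $N_i$ with $w_2\equiv y_i$ has $\mathcal E\geq|y_i|^2$. If equality holds, then the connection reduces to $\R\oplus L_i$, where $c_1(L_i)$ restricts to $\pm y_i$ on $\partial N_i$.
\end{lemma}

\begin{proof}
Since $N_i$ is simply connected, the connection either is irreducible and regular, or reduces to $SO(2)$.

{\bf (a):} {\it Irreducible connections.} The $N_i$ resolve $\frac1{11}(1,q)$ for $q=3,7,9$ respectively. We apply the index formula of Fintushel and Stern \cite[\S6]{FS1} to the orbifold compactification of $N_i$. If the limiting holonomy is trivial, the moduli space has dimension $2\mathcal E-3$, so $\mathcal E\geq3/2>|y_i|^2$. Otherwise the holonomy is rotation through $2\pi m/11$ with $1\leq m\leq5$, and the dimension is
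$$
2\mathcal E-1-\frac{2u(m)}{11},\qquad
u(m)=\frac{11}2-\sum_{k=1}^{10}\cot\frac{\pi k}{11}\cot\frac{\pi kq}{11}\sin^2\frac{\pi km}{11}.
$$
Evaluating the sum gives $u(m)=2(r_1+\dots+r_{m-1})+r_m-11(m-1)$, where $0<r_j<11$ and $qr_j\equiv j \pmod{11}$. For $m=1,\dots,5$ the values are
$$
q=3:\ 4,5,3,-2,1;\qquad q=7:\ 8,10,6,7,13;\qquad q=9:\ 5,9,12,14,15 .
$$
The holonomy determines $\mathcal E$ modulo $\Z$, through the Chern--Simons invariant. So the dimension has the same parity as for a reducible connection with that holonomy, where it is $-1$ plus the real index of a complex operator. It is therefore odd, hence at least $1$, and $11\mathcal E\geq11+u(m)$. This gives $11\mathcal E\geq9,17,16$ for $i=1,2,3$. In each case $\mathcal E>|y_i|^2$.

{\bf (b):} {\it Reducible connections.} Here $\mathcal E=|y|^2$ for some $y\equiv y_i\pmod2$. For $i=1$ we have $y=(a,b)$ with $a,b$ odd, and
$$
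11|y|^2=2a^2+3b^2+(a+b)^2\geq5 .
$$
For $i=2,3$, join each vertex of the chain to one extra vertex, by as many edges as are needed to make its valence $-F_{i,j}^2$. The negative of the intersection matrix is the reduced Laplacian of this graph. So $|y|^2$ is the minimum of $\sum f_e^2$ over real flows $f$ with divergence $y$ at the vertices of the chain. Write $\|t\|$ for the distance from $t$ to $2\Z$.

For $i=2$, let $s$ and $t$ be the values of $\|f_e\|$ on the edges $F_{2,2}F_{2,3}$ and $F_{2,3}F_{2,4}$. The parities of $y$ give
$$
|y|^2\geq(1-s)^2+2s^2+(s-t)^2+t^2+(1-t)^2\geq13/11,
$$
the minimum being at $(s,t)=(4/11,5/11)$. For $i=3$, let $s$ be the value of $\|f_e\|$ on the edge $F_{3,2}F_{3,3}$. The two parallel edges at $F_{3,1}$ contribute at least $s^2/2$, so
$$
|y|^2\geq\tfrac52s^2+3(1-s)^2\geq15/11 .
$$

Finally, $|y|^2$ modulo $\Z$ is a nondegenerate quadratic form in $y|_{\partial N_i}\in\Z_{11}$. Its value determines this restriction up to sign, which proves the last assertion.
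\end{proof}

\begin{lemma}\label{flat}
If $n=11$, there is a homomorphism $\pi_1(M)\to SO(3)$ with nonabelian image.
\end{lemma}

\begin{proof}
Stretch $X$ along $\partial N$, using the metrics of Lemma \ref{energy} on the $N_i$. By Lemmas \ref{period} and \ref{exist}, for all long necks there is an ASD connection with $w_2\equiv\xi$ and $-3\leq p_1\leq0$. As $p_1\equiv\xi^2\pmod4$, its energy is $3$.

Flat connections on lens spaces are isolated and nondegenerate. So a subsequence converges, up to bubbling and breaking along the necks, to ASD connections on $Y^\circ$ and on the $N_i$, with the same $w_2$ \cite[Chapter 5]{D2}. By Lemma \ref{energy} the limits on the $N_i$ have total energy at least $(5+13+15)/11=3$. Hence equality holds on each $N_i$, no energy is left on the necks, and the limit on $Y^\circ$ is flat. Its holonomy on $\partial N_i$ is the limiting holonomy of $\R\oplus L_i$.

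Let $\Gamma\subset SO(3)$ be the holonomy group of this flat connection. Suppose $\Gamma$ lies in a copy of $SO(2)$. Then there is a flat line bundle on $Y^\circ$ whose Chern class restricts to $\pm y_i$ on each $\partial N_i$. It extends to a line bundle on $X$ of degree $0$ with restrictions $\pm y_i$ to the $N_i$. By \eqref{ys} its intersection with $K_0$ is $(\pm1\pm1\pm3)/11$. This is not an integer, so $\Gamma$ lies in no $SO(2)$.

The image $\Gamma'$ of $\pi_1(M)\subset\pi_1(Y^\circ)$ is normal in $\Gamma$, of index $1$ or $11$. Moreover $\Gamma$ contains an element of order $11$, because $y_i|_{\partial N_i}\neq0$. Suppose $\Gamma'$ is abelian. If it is trivial, then $\Gamma$ is cyclic, which we have excluded. If it is a Klein four-group, then $\Gamma$ lies in its normalizer $S_4$, which has no element of order $11$. Otherwise $\Gamma'$ has a unique axis, so $\Gamma\subset O(2)$. As $\Gamma\not\subset SO(2)$, it is generated by involutions, and therefore $\Gamma=\Gamma'\subset SO(2)$. This is again a contradiction.
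\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{rational}]
The assumptions of \S\ref{standing} hold with $n=p$. The tangent representations are linear by Lemma \ref{linear}. The list of orders and weights follows from Lemmas \ref{noether} and \ref{length}. The last assertion is Lemma \ref{flat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) By Lemma \ref{fixed}, $G_0$ has odd order and acts pseudofreely. So the assumptions of \S\ref{standing} hold for each nontrivial cyclic subgroup of prime power order $n$. Lemmas \ref{noether} and \ref{length} give $n\in\{3,5,7,11\}$. Lemma \ref{flat} excludes $n=11$, since $M$ is simply connected.

(2) The stabilizer in $G_0$ of a point is a subgroup of $SO(4)$ of odd order acting freely on $S^3$, so it is cyclic. Let $P$ be a nontrivial Sylow $p$-subgroup of $G_0$. It permutes the three fixed points of a central element of order $p$. The stabilizer in $P$ of one of them is cyclic, hence of order $p$ by (1), and its index is $1$ or $3$. So $P$ is $\Z_3$, $\Z_3^2$, $\Z_5$ or $\Z_7$, and $|G_0|$ divides $315$.

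It remains to show that $45$ does not divide $|G_0|$. If it did, $G_0$ would have $1$ or $7$ Sylow subgroups $P\cong\Z_3^2$, and the normalizer of $P$ would contain an element $f$ of order $5$. Since $|GL_2(\F_3)|=48$, this element commutes with $P$. By Theorem \ref{rational} its weights are $(0,1,-1)$, so exactly one of its fixed points has rotation numbers with sum zero. That point is fixed by $P$, which is impossible because $P$ is not cyclic.
\end{proof}

We finish with the consequence for the twelve contact plumbed manifolds $(Y_\Gamma,\xi_{LM})$ of \cite{C3}. By \cite[Theorem 1.1(1)]{C3}, a strong filling satisfying conditions (i)--(iii) of that theorem yields a symplectic $\Q$-homology $\CP^2$ with positive canonical class. It carries a pseudofree symplectic $\Z_p$-action with the local representations attached to $\Gamma$, where $p$ is the first index of $\Gamma$. Condition (iv) makes the manifold simply connected.

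\begin{corollary}\label{plumb}
For $\Gamma=\Gamma_{7,3},\Gamma_{11,1},\Gamma_{13,1},\Gamma_{13,2}$ or $\Gamma_{19}$, no strong filling of $(Y_\Gamma,\xi_{LM})$ satisfies conditions (i)--(iii) of \cite[Theorem 1.1]{C3}. For $\Gamma=\Gamma_{11,2}$, none satisfies (i)--(iv).
\end{corollary}

\begin{proof}
Theorem \ref{rational} settles $\Gamma_{11,2}$, $\Gamma_{13,1}$, $\Gamma_{13,2}$ and $\Gamma_{19}$. For $\Gamma_{7,3}$ and $\Gamma_{11,1}$, the {\it complex} tangent representations are not those of a linear action \cite[Remark 1.4]{C3}. We show that they must be linear for any pseudofree symplectic action with $p\geq5$.

Twist $L$ by a character so that $w_1+w_2+w_3=0$. By Lemma \ref{linear}(1), the complex weights at $q_i$ are $\epsilon_i(w_j-w_i,w_k-w_i)$ with $\epsilon_i=\pm1$, so $K$ has weight $3\epsilon_iw_i$ there. By Lemma \ref{linear}(2), $(\epsilon_i-1)w_i$ is independent of $i$. The $w_i$ are distinct, so some $\epsilon_i$ equals $1$ and the common value is $0$. Thus $\epsilon_i=-1$ only if $w_i=0$. In that case the two weights at $q_i$ are negatives of each other, and the sign $\epsilon_i$ makes no difference.
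\end{proof}

\end{document}
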